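# Optimal Near-Term Pseudorandom and Pseudoresource Quantum States

Claude

*Autonomous unpublished manuscript*

**Abstract.** An observer with a small quantum computer can process only a limited number $t$ of copies of a state. An ensemble with little coherence, entanglement and magic can therefore pass as Haar-random. The amounts required were known only up to constant factors. We determine the constants, and we construct one ensemble that attains all of them without any cryptographic assumption. Its states are subset phase states of the optimal size $O(t^2)$, but their stabilizer rank is only $O(t)$. Their stabilizer Rényi entropy of order $\alpha$ is at most $\kappa_\alpha\log t+O(1)$ at constant distinguishing advantage, where $\kappa_\alpha=4$ for $\alpha\le3/2$ and $\kappa_\alpha=(2\alpha-1)/(\alpha-1)$ for $\alpha\ge3/2$. Using the polynomial Freiman–Ruzsa theorem, we prove a matching lower bound up to $O(\log\log t)$ for every ensemble that fools $t$-copy observers. As a consequence, telling states with $M_2\le\mu$ from Haar-random states takes $2^{\mu/3}$ copies, up to a factor polynomial in $\mu$.

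---

A pseudorandom quantum state (PRS) is an efficiently preparable ensemble that a bounded observer cannot tell from the Haar-random ensemble [1]. It may contain far less entanglement [2], magic [3] and coherence [4] than the ensemble it imitates. Such an ensemble is called a pseudoresource. A basic question is how much of each resource is needed to fool a given observer.

Tanggara, Gu and Bharti [5] asked this for near-term observers, whose runtime lies in a class $\mathbf T$ smaller than the polynomials. They built $\mathbf T$-PRS from subset phase states and subset states, assuming pseudorandom functions and permutations, and derived lower bounds on the three resources. When $\mathbf T$ is a single function, their security statement covers a constant number of copies. For magic, their construction and their lower bound do not meet (Remark 9).

The strongest general result we know is due to Lee, Hhan, Cho and Kwon [6]. For $t$ copies and advantage $\varepsilon$, they show that each resource must be $\Omega(\log(t/\varepsilon))$, and that superpositions of $O(t^2/\varepsilon)$ basis states achieve $O(\log(t/\varepsilon))$. Lee, Kwon and Cho [7] give tight bounds for entanglement and coherence when $t$ is constant. Bittel and Leone [8] show that a Clifford orbit fools $t$ copies once its stabilizer entropy is of order $t^2+\log(1/\varepsilon)$. These results leave the coefficient of $\log t$ open. That coefficient sets the exponent in the stabilizer extent of the states, and in the number of copies needed to expose them.

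In this work we find the coefficient for all three resources (Table I). The upper bounds come from a new subset phase state, a superposition of $O(t)$ stabilizer states on small random affine subspaces. The matching lower bound for magic is our main technical result. It also gives the optimal exponent for distinguishing low-magic states from Haar-random ones. For testing whether the stabilizer entropy is at most $\mu$, the lower bound of [3] is $2^{\mu/(4+c)}$ copies for any $c>0$. For stabilizer fidelity $F$, the efficient test of [9] uses $O(F^{-12})$ copies. We show that the answers are $2^{\mu/\kappa_\alpha}$ and $1/F$ up to logarithmic factors.

| Resource | Random subset phase states | This work: attained and necessary |
|---|---|---|
| Coherence | $2$ | $2$ |
| Entanglement across a random cut | $2$ | $2$ |
| Logarithm of stabilizer extent | $\le2$ | $1$ |
| $M_\alpha$, $0\le\alpha\le3/2$ | $\le4$ | $4$ |
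| $M_2$ | $4$ | $3$ |
| $M_3$ | $3$ | $5/2$ |
| $M_\alpha$, fixed $\alpha\ge3/2$ | $\frac{2\alpha}{\alpha-1}$ (integer $\alpha$) | $\frac{2\alpha-1}{\alpha-1}$ |

**Table I.** Coefficient of $\log t$ in the expected resource of an ensemble that fools $t$-copy observers with advantage $\varepsilon=1/\log t$. The right column is exact up to an additive $O(\log\log t)$, by Theorems 7, 10 and 16.

Several ingredients come from earlier work. The moments of stabilizer states are governed by the stochastic orthogonal group of Gross, Nezami and Walter [10]. Heath et al. [11] found that a superposition of $K$ random stabilizer states has $M_2\approx3\log K$. The passage from additive energy to a Lagrangian subspace in Lemma 12 follows the work on tolerant stabilizer testing [12–14]. Thresholding a sum of projectors is the idea behind the quantum OR lemma [15]. Using designs to fool weak observers unconditionally is also a known idea; see for example [16].

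Section I sets up the notions of indistinguishability and the resource measures. Section II gives the construction and its consequences for $\mathbf T$-PRS. Section III proves the lower bounds for coherence and entanglement (Section III A) and for magic (Section III B). Section IV discusses what remains open.

## I. Pseudorandomness and Indistinguishability

Throughout, $D=2^n$, logarithms have base two, and $\psi=|\psi\rangle\langle\psi|$. Implied constants are absolute unless a subscript indicates otherwise, and $C_*$ is a sufficiently large absolute constant. For an ensemble of $n$-qubit states put $\rho_t=\mathbb E[\psi^{\otimes t}]$. For the Haar ensemble this operator is

$$\rho_t^{H}=\binom{D+t-1}{t}^{-1}\Pi_{\rm sym}\preceq \frac{t!}{D^t}\,I. \tag{1}$$

**Definition 1.** An ensemble is *$(t,\varepsilon)$-indistinguishable* if $\frac12\|\rho_t-\rho_t^H\|_1\le\varepsilon$. Equivalently, it is an additive-error approximate state $t$-design.

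**Definition 2.** An ensemble is a *$\mathbf T$-PRS* if two conditions hold. First, a uniform circuit of size $\mathrm{poly}(n)$ prepares each state from its key. Second, every circuit with $O(\mathbf T(n))$ gates of bounded fan-in, offered any number of copies, distinguishes it from Haar with $\mathbf T$-negligible advantage. Negligible means $o(1/g)$ when $\mathbf T=g$ is a single function, and $g^{-\omega(1)}$ when $\mathbf T=\mathrm{poly}\,g$.

Definition 2 differs from that of [5] in two ways. We place no limit on the number of copies. We also allow keys of $\mathrm{poly}(n)$ bits, whereas [5] bounds the key space by $O(\mathbf T(n))$.

The relative entropy of coherence $C(\psi)$ is the Shannon entropy of a computational-basis measurement. For a set $A$ of qubits, $E_A(\psi)$ is the von Neumann entropy of the reduced state $\psi_A$. We write $\bar E(\psi)$ for its average over a uniformly random $A\subseteq[n]$.

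For magic, let $P_a$ with $a\in\mathbb F_2^{2n}$ be the Hermitian Pauli operators, and let $[a,b]$ be the symplectic form. Put

$$f(a)=\langle\psi|P_a|\psi\rangle,\qquad Z_u=\frac1D\sum_a|f(a)|^u,\qquad M_\alpha(\psi)=\frac{\log Z_{2\alpha}}{1-\alpha}.$$

Since $Z_2=1$, the function $f^2/D$ is a probability distribution. The stabilizer Rényi entropy $M_\alpha$ [17] is its Rényi entropy minus $n$, with $\alpha=0,1$ defined by limits. It is nonnegative and nonincreasing in $\alpha$.

Among all decompositions $|\psi\rangle=\sum_ic_i|s_i\rangle$ into stabilizer states, the *stabilizer rank* is the least number of terms. The *stabilizer extent* $\xi(\psi)$ is the least value of $(\sum_i|c_i|)^2$. The *stabilizer fidelity* $F(\psi)$ is the largest squared overlap with a stabilizer state, and $\xi\ge1/F$ [18]. Finally, set

$$\kappa_\alpha=\begin{cases}4,&0\le\alpha\le3/2,\\[2pt] \dfrac{2\alpha-1}{\alpha-1},&\alpha\ge3/2.\end{cases}$$

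## II. T-Pseudorandom Quantum State Construction

### A. Subset phase states of low stabilizer rank

**Definition 3.** Let $K\ge2$ be a power of two, let $d\ge1$, and put $N=K2^d$. For each *colour* $k\in[K]$, the key contains the following independent, uniformly random data:

- a matrix $A_k\in\mathbb F_2^{n\times d}$ and a vector $b_k\in\mathbb F_2^n$;
- a $2K$-th root of unity $\omega_k$;
- a form $Q_k(z)=\sum_pu_pz_p+2\sum_{p<q}v_{pq}z_pz_q \bmod 4$, with $u_p\in\mathbb Z_4$ and $v_{pq}\in\mathbb F_2$.

A *label* is a pair $\ell=(k,z)\in[K]\times\mathbb F_2^d$, and its string is $x_\ell=A_kz+b_k$. The key is *regular* if the $N$ strings are distinct and, for $z\neq0$, the equation $A_kz=x_\ell+x_{\ell'}$ holds only when $\ell$ and $\ell'$ both have colour $k$. For a regular key the state is

$$|\psi\rangle=\frac1{\sqrt K}\sum_{k=1}^K\omega_k|s_k\rangle,\qquad |s_k\rangle=2^{-d/2}\sum_{z\in\mathbb F_2^d}\mathrm i^{Q_k(z)}|A_kz+b_k\rangle.$$

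For any other key the state is $|0^n\rangle$.

Each forbidden equation holds with probability $1/D$, so a key is irregular with probability at most $2N^3/D$.

The state is easy to prepare. One checks regularity, forms the uniform superposition of labels, applies the phases, and writes $x_\ell$ into the output register. One then erases the label by comparing the output with each of the $N$ strings. This takes $\mathrm{poly}(n,N)$ gates, allowing arbitrary single-qubit rotations.

**Lemma 4.** *Every state in Definition 3 satisfies the following.*

1. *$C(\psi)\le\log N$, and $E_A(\psi)\le\log N$ for every cut $A$.*
2. *The stabilizer rank and the stabilizer extent are at most $K$.*
3. *$M_\alpha\le2\log N$ for all $\alpha\geq 0$, and $M_\alpha\le\frac{(2\alpha-1)\log K+1}{\alpha-1}$ for $\alpha>1$.*

*Proof.* We may assume the key is regular. Part 1 holds because $\psi$ is supported on $N$ strings. Part 2 holds because each $|s_k\rangle$ is a stabilizer state.

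For part 3, $f(a)$ vanishes unless the $X$-part of $P_a$ is a sum of two strings in the support. Hence $f$ has at most $N^2D$ nonzero values, and $M_\alpha\le M_0\le2\log N$.

Next, a fraction $1-2^{-d}\ge1/2$ of the $D$ stabilizers of $|s_k\rangle$ have $X$-part $A_kz$ with $z\ne0$. By regularity, only $\langle s_k|P_a|s_k\rangle$ contributes to $f(a)$ for these operators, so $|f(a)|=1/K$. Regularity also makes these operators distinct for different $k$. Therefore $Z_{2\alpha}\ge K^{1-2\alpha}/2$. ∎

### B. Indistinguishability

Write $|v|$ for Hamming weight. Let $\mathcal O_m$ be the group of matrices $g\in\mathbb F_2^{m\times m}$ with $|gv|\equiv|v|\pmod4$ for all $v$. The next facts are standard [10], and we include the short proof.

**Lemma 5.**

1. *Each $g\in\mathcal O_m$ satisfies $g^Tg=I$ and has rows of odd weight. For $m\le5$, the group $\mathcal O_m$ consists of the permutation matrices.*
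2. *Let $Y,Y'$ be binary matrices of the same size with $m$ rows, and let $Y$ have rank $m$. They have the same column weights mod 4 and the same column inner products mod 2 if and only if $Y'=gY$ for some $g\in\mathcal O_m$. This $g$ is unique.*

*Proof.* We use the identity $|v+v'|\equiv|v|+|v'|+2(v\cdot v')\pmod4$. It gives $g^Tg=I$. Then $gg^T=I$, so the rows have odd weight. The columns have weight $1\bmod4$. For $m\le5$, a column of weight other than one is the all-ones vector of length five, which is not orthogonal to the other columns. This proves part 1 and the "if" direction of part 2.

Conversely, $Y^TY=Y'^TY'$ has rank $m$, and its row space equals that of $Y$ and that of $Y'$. So $Y'=gY$ for a unique $g$. Since $Y$ has a right inverse, $g^Tg=I$. The matrix $g$ preserves weights mod 4 on the columns of $Y$, which span $\mathbb F_2^m$. By the identity, it preserves them everywhere. ∎

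**Proposition 6.** *If $t\le K$ and $n\ge C_*\log^2N$, the ensemble of Definition 3 satisfies*

$$\|\rho_t-\rho_t^H\|_1=O\!\left(\frac{t^2}{N}+\frac{t^3}{K^5}\right).$$

When $K\approx t$, many colours appear in six or more copies, and six copies suffice to recognize a stabilizer state [10]. The proof shows that this is harmless, because the observer does not know which copies share a colour.

*Proof.* Put $m_0=\max\{5,\lfloor\frac12\log K\rfloor\}$.

*Step 1: averaging over the phases.* Let $|\phi\rangle=N^{-1/2}\sum_{k,z}\omega_k\mathrm i^{Q_k(z)}|k,z\rangle$, and define $V|\ell\rangle=|x_\ell\rangle$. For a regular key, $V$ is an isometry and $|\psi\rangle=V|\phi\rangle$.

A $t$-tuple $\boldsymbol\ell$ of labels has a colouring $\chi\in[K]^t$. For each colour $k$, let $Y_k$ be the matrix with one row $(1,z)$ for each entry $(k,z)$ of $\boldsymbol\ell$, in order. The phase of $\boldsymbol\ell$ in $|\phi\rangle^{\otimes t}$ is a character of the group of phase data. Since $t<2K$,

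$$\mathbb E[\phi^{\otimes t}]=N^{-t}\sum_{\boldsymbol\ell\sim\boldsymbol\ell'}|\boldsymbol\ell'\rangle\langle\boldsymbol\ell|.$$

Here $\boldsymbol\ell\sim\boldsymbol\ell'$ means that, for each $k$, the matrices $Y_k$ and $Y_k'$ have the same number of rows, the same column weights mod 4, and the same column inner products mod 2.

Call $\boldsymbol\ell$ *light* if each $Y_k$ has at most $m_0$ rows and these rows are linearly independent. For a colouring $\chi$, take the matrices that are block diagonal along its colour classes, with blocks in the groups $\mathcal O_m$. Let $\Gamma_\chi\subseteq\mathcal O_t$ be the set of all row permutations of these matrices. It contains the $t!$ permutation matrices.

Let $x_{\boldsymbol\ell}$ be the $t\times n$ matrix of strings of $\boldsymbol\ell$. For light $\boldsymbol\ell$ we have three facts.

- By Lemma 5, the tuples equivalent to $\boldsymbol\ell$ are light and correspond bijectively to the matrices $g\in\Gamma_\chi$.
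- The tuple corresponding to $g$ has strings $gx_{\boldsymbol\ell}$. This is because the rows of $g$ have odd weight and $x_{(k,z)}$ is affine in $z$.
- The matrix $x_{\boldsymbol\ell}$ is uniformly distributed over the choice of the $A_k$ and $b_k$.

In particular, $\mathbb E[\phi^{\otimes t}]$ is the direct sum of a light block $\Phi$ and a remainder. The trace $p$ of $\Phi$ is the probability that a uniform tuple is light.

A tuple fails to be light in two ways. Either an even number of entries of one colour have $z$-values summing to zero, or some colour occurs at least $m_1=m_0+1$ times. So

$$1-p\le\frac K{2^d}\Big(\cosh\frac tK-1\Big)+\frac{K(t/K)^{m_1}}{m_1!}\le\frac{t^2}N+\frac{t^6}{K^{10}}\cdot\frac{2^{10m_1}}{m_1!}=O\Big(\frac{t^2}N+\frac{t^6}{K^{10}}\Big). \tag{2}$$

We used $t\le K$, $m_1\ge6$ and $K\le2^{2m_1}$.

*Step 2: removing short dependencies.* Call $x\in\mathbb F_2^{t\times n}$ *good* if no nonempty set of at most $2m_0$ rows sums to zero. Let $G$ project onto the good $x$. A uniform $x$ fails to be good with probability $\delta\le(t+1)^{2m_0}/D$. By the hypothesis on $n$, both $\sqrt\delta$ and $N^3/D$ are $O(1/N)$. Define

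$$\sigma_0=\mathbb E\big[\mathbf 1_{\rm regular}\,V^{\otimes t}\Phi V^{\dagger\otimes t}\big],\qquad \sigma=\mathbb E\big[GV^{\otimes t}\Phi V^{\dagger\otimes t}G\big].$$

By Step 1, for good $x$ and $y$,

$$\langle y|\sigma|x\rangle=D^{-t}\,\mathbb E_{\boldsymbol\ell}\big[\mathbf 1_{\rm light}\,\#\{g\in\Gamma_\chi:gx=y\}\big]. \tag{3}$$

Suppose $g$ and $g'$ have rows of weight at most $m_0$, and $x$ is good. Then $gx=g'x$ forces $g=g'$. So the count in (3) is 0 or 1, and the entry equals $pD^{-t}$ whenever $y$ is a row permutation of $x$.

It follows that $\operatorname{Tr}\sigma$ is the probability that $\boldsymbol\ell$ is light and $x_{\boldsymbol\ell}$ is good. Likewise, $\operatorname{Tr}(G\sigma_0)$ is the probability that this happens and the key is regular. Since $\sigma\succeq G\sigma_0G$, these two operators are within $2N^3/D$ in trace norm.

The gentle measurement lemma gives $\|\sigma_0-G\sigma_0G\|_1\le2\sqrt\delta$. Also $\rho_t\succeq\sigma_0$ and $\operatorname{Tr}\sigma_0\ge p-2N^3/D$. Altogether,

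$$\|\rho_t-\sigma\|_1=O(1-p+1/N). \tag{4}$$

*Step 3: comparison with Haar.* The projector $\Pi=G\Pi_{\rm sym}$ has rank $(1-\delta)D^t/t!$. Put $\tau=p\,t!\,D^{-t}\Pi$. Then $\rho_t^H\succeq(1-t^2/D)\tau$ and $\operatorname{Tr}\tau=p(1-\delta)$, so

$$\|\rho_t^H-\tau\|_1=O(1-p+1/N). \tag{5}$$

The operator $\sigma-\tau$ is supported on $\Pi$. Its entries vanish when $y$ is a row permutation of $x$, and are given by (3) otherwise. We apply $\|X\|_1^2\le\operatorname{rank}(X)\|X\|_2^2$ and expand the square using two independent tuples. By the uniqueness of $g$ noted after (3),

$$\|\sigma-\tau\|_1^2\le\mathbb E_{\chi,\chi'}\Big[\mathbf 1_{\le m_0}\Big(\frac{|\Gamma_\chi\cap\Gamma_{\chi'}|}{t!}-1\Big)\Big]. \tag{6}$$

Here $\chi,\chi'$ are independent uniform colourings, and $\mathbf 1_{\le m_0}$ indicates that all their classes have size at most $m_0$.

*Step 4: two colourings rarely agree on six positions.* Consider the cells $B$ of the common refinement of $\chi$ and $\chi'$. Each row of a matrix $g\in\Gamma_\chi\cap\Gamma_{\chi'}$ is supported in one cell. Since $g$ is invertible, each cell $B$ supports exactly $|B|$ rows, and these rows form an element of $\mathcal O_{|B|}$. Hence

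$$\frac{|\Gamma_\chi\cap\Gamma_{\chi'}|}{t!}\le\prod_B\frac{|\mathcal O_{|B|}|}{|B|!}\le\prod_{|B|\ge6}\big(1+2^{|B|^2}\big).$$

A fixed set of $m$ positions is monochromatic in both colourings with probability $K^{2-2m}$. These events are independent for disjoint sets. Expanding the product therefore bounds (6) by

$$\exp\Big(\sum_{m=6}^{m_0}t^m2^{m^2}K^{2-2m}\Big)-1.$$

Consecutive terms of the sum have ratio $t\,2^{2m+1}/K^2\le1/2$. So the sum is $O(t^6/K^{10})$, which is bounded. This gives $\|\sigma-\tau\|_1=O(t^3/K^5)$. Combining this with (2), (4) and (5) completes the proof. ∎

**Theorem 7.** *Let $t\ge4$, $0<\varepsilon\le1/2$ and $n\ge C_*\log^2(t/\varepsilon)$. There is a $(t,\varepsilon)$-indistinguishable ensemble, prepared by circuits of size $\mathrm{poly}(n,t,1/\varepsilon)$, in which every state satisfies the following.*

1. *The coherence, and the entanglement across every cut, are at most $\log(t^2/\varepsilon)+O(1)$.*
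2. *The stabilizer rank and extent are $O\big(t+(t^3/\varepsilon)^{1/5}\big)$.*
3. *$M_\alpha\le4\log t+2\log(1/\varepsilon)+O(1)$ for all $\alpha\ge0$.*
4. *If $\varepsilon\ge t^{-2}$, then $M_\alpha\le\kappa_\alpha\log t+O(1)$ for all $\alpha\ge3/2$.*

*Proof.* Let $c$ be a large constant. Take $K$ to be the least power of two that is at least $\max\{t,(ct^3/\varepsilon)^{1/5}\}$. Take $2^d$ to be the least power of two that is at least $\max\{2,ct^2/(\varepsilon K)\}$. Then $N=O(t^2/\varepsilon)$, and $K=O(t)$ when $\varepsilon\ge t^{-2}$. Apply Proposition 6 and Lemma 4. ∎

**Corollary 8.** *Let $g(n)\le\mathrm{poly}(n)$ be unbounded and nondecreasing, and let $h(n)\le n$ tend to infinity arbitrarily slowly. Assume both are integer-valued and efficiently computable. The following hold unconditionally for large $n$.*

1. *Put $t=hg$. There is a $g$-PRS with stabilizer rank $O(t)$, with coherence and entanglement at most $3\log t+O(1)$, and with $M_\alpha\le\kappa_\alpha\log t+O(1)$ for $\alpha\ge3/2$.*
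2. *If $t=g^h$ is at most $\mathrm{poly}(n)$, there is a $(\mathrm{poly}\,g)$-PRS with the same bounds in terms of $t$.*
3. *Against observers limited to $O(1)$ copies, advantage $o(1/g)$ is achieved with coherence and entanglement at most $\log g+O(\log h)$, and with $M_3\le\frac12\log g+O(\log h)$.*

*Proof.* In parts 1 and 2, the observer's circuit touches at most $t$ copies for large $n$. Apply Theorem 7 with $\varepsilon=1/t$. For part 3, take $t=h$ and $\varepsilon=1/(hg)$. Then $K=O(h+(h^4g)^{1/5})$, and Lemma 4 gives $M_3\le\frac12(5\log K+1)$. ∎

Parts 1 and 2 cover the linearithmic, linear, polylogarithmic and logarithmic observers of [5]. For $g=n$ and $g=n\log n$, part 3 meets the lower bounds of [5] for coherence, entanglement and $M_3$ at the same time, up to the arbitrarily slow term $O(\log h)$.

**Remark 9.** Ordinary subset phase states have more magic. Fix an integer $\alpha\ge2$ and a subset of size $N$ in which no nonempty set of at most $2\alpha$ strings sums to zero. Most subsets have this property once $n\ge C_*\alpha\log N$.

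The diagonal Pauli operators contribute to $Z_{2\alpha}$ the probability that $2\alpha$ samples from the subset sum to zero. This lies between $N^{-\alpha}$ and $(2\alpha-1)!!\,N^{-\alpha}$. The other Pauli operators contribute at most $N^2(2/N)^{2\alpha}$. Hence

$$M_\alpha=\frac\alpha{\alpha-1}\log N-O_\alpha(1).$$

In the setting of Corollary 8(3), the subset size $N=\omega(g)$ of [5] gives $M_3\ge\frac32\log g$, three times our value. In the setting of Corollary 8(1), the subset size $N\approx t^3$ gives $M_2\approx6\log t$, twice our value.

## III. T-Pseudoresources

The resource gap of an ensemble is the expected resource of a Haar-random state minus its own. We now prove lower bounds for every $(t,\varepsilon)$-indistinguishable ensemble. They show that the gaps given by Theorem 7 are the largest possible against $t$-copy observers.

### A. Coherence and entanglement resource gaps

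A swap test on disjoint pairs of copies uses only $t/2$ pairs. We apply the product test of Harrow and Montanaro [19] to about $t^2/4$ overlapping pairs.

**Theorem 10.** *Let $t\ge4$, $0<\varepsilon\le1/2$ and $n\ge C_*\log(t/\varepsilon)$. Every $(t,\varepsilon)$-indistinguishable ensemble satisfies*

$$\mathbb E\,C(\psi)\ \ge\ \mathbb E\,\bar E(\psi)\ \ge\ \log(t^2/\varepsilon)-O(1+\varepsilon\log t).$$

*Proof.* The first inequality holds for each state and each cut. Indeed, $E_A(\psi)$ is at most the entropy of measuring $A$ in the computational basis, which is at most $C(\psi)$.

For copies $a$ and $b$, let $\Pi_{ab}=\mathbb E_A\,\mathrm{SWAP}^A_{ab}$. This is the tensor product of the $n$ single-site symmetric projectors. Its expectation on $\psi^{\otimes2}$ is $P=\mathbb E_A\operatorname{Tr}\psi_A^2$, and Jensen's inequality gives $\bar E(\psi)\ge-\log P$.

Put $s=\lfloor t/2\rfloor$ and $W=\sum_{a\le s<b\le2s}\Pi_{ab}$. Then $\langle W\rangle=\lambda$, where $\lambda=s^2P$.

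To bound $\langle W^2\rangle$, let $X=\mathbb E_A[\psi_A\otimes I]$. This operator is positive, with $\langle\psi|X|\psi\rangle=P$ and $\|X\|\le\mathbb E_A(\operatorname{Tr}\psi_A^2)^{1/2}\le\sqrt P$. Tracing out copies 2 and 3 gives

$$\langle\Pi_{12}\Pi_{13}\rangle=\langle\psi|X^2|\psi\rangle\le P^{3/2}.$$

Separating equal, overlapping and disjoint pairs, we obtain $\langle W^2\rangle\le\lambda+2\lambda^{3/2}+\lambda^2$.

Now measure $W$ and accept if the outcome exceeds $\varepsilon$. If $\lambda\ge2\varepsilon$, the Paley–Zygmund inequality gives acceptance probability at least $\lambda/(4(1+\sqrt\lambda)^2)$. So in all cases the acceptance probability is at least $y/16-\varepsilon$, where $y=\min\{\lambda,1\}$.

For Haar states, (1) gives $\operatorname{Tr}(W\rho_t^H)\le2s^2(3/4)^n\le\varepsilon^2$. They are therefore accepted with probability at most $\varepsilon$. Indistinguishability now implies $\mathbb E\,y\le48\varepsilon$.

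For every state,

$$\bar E(\psi)\ge2\log s-\log y-2(\log s)\mathbf 1_{\lambda>1}.$$

Take expectations, and use $\Pr[\lambda>1]\le48\varepsilon$ and $\mathbb E[-\log y]\ge-\log(48\varepsilon)$. ∎

For $\varepsilon\le1/\log t$, Theorems 7 and 10 agree up to an additive constant.

### B. Magic resource gap

A *Lagrangian* is a subspace $L\subset\mathbb F_2^{2n}$ with $L=L^\perp$. It labels a maximal commuting family of Pauli operators, and so defines a stabilizer basis. For even $R$ put

$$\eta_R(\psi)=\max_L\big(\mathbb E_{a\in L}f(a)^R\big)^{1/R}.$$

We show that a state of low magic has large $\eta_R$, and that large $\eta_R$ can be detected with about $1/\eta_R$ copies. The structural step loses unspecified polynomial factors. We take $R$ of order $\log t$, so that the $R$-th root reduces these losses to constants.

We use the self-duality of the Pauli distribution of a pure state [10]:

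$$\frac1D\sum_af(a)^2(-1)^{[a,b]}=\operatorname{Tr}(\psi P_b\psi P_b)=f(b)^2. \tag{7}$$

The first lemma lets a high moment control a low one. It is the source of the threshold $\alpha=3/2$.

**Lemma 11.** *For every pure state and every integer $m\ge1$, we have $Z_3^{2m}\le Z_{4m}$.*

*Proof.* The Hermitian operator $H=D^{-1}\sum_af(a)|f(a)|P_a$ has $\langle\psi|H|\psi\rangle=Z_3$. A product of Pauli operators is traceless unless the labels sum to zero. With $q=f^2/D$, this gives

$$Z_3^{2m}\le\operatorname{Tr}H^{2m}\le D\sum_{a_1+\dots+a_{2m}=0}\ \prod_iq(a_i)=\frac1D\sum_bf(b)^{4m}.$$

The last step is Fourier inversion together with (7). ∎

We need two theorems of additive combinatorics, for a nonempty set $A\subseteq\mathbb F_2^{2n}$ and a parameter $\Lambda\ge2$.

- **Balog–Szemerédi–Gowers** [20]. Suppose $A^4$ contains at least $|A|^3/\Lambda$ quadruples that sum to zero. Then some $A'\subseteq A$ has $|A'|\ge\Lambda^{-O(1)}|A|$ and $|A'+A'|\le\Lambda^{O(1)}|A'|$.
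- **Polynomial Freiman–Ruzsa** [21]. If $|A+A|\le\Lambda|A|$, then $A$ is covered by at most $2\Lambda^{12}$ cosets of a subspace of size at most $|A|$.

**Lemma 12.** *There is an absolute integer $C_0\ge1$ such that, for all $0<\gamma\le1$ and all even $R\geq 2$,*

$$\frac{\#\{a:|f(a)|\ge\gamma\}}D\le\frac2{\gamma^3}\Big(\frac{\eta_R}\gamma\Big)^{R/C_0}.$$

*Proof.* Let $A=\{a:|f(a)|\ge\gamma\}$ and $w=\gamma^2|A|/D$. Then $0<w\le Z_2=1$. Put $\beta=\gamma w/2$.

The operator $H=D^{-1}\sum_{a\in A}f(a)P_a$ has $\langle\psi|H|\psi\rangle\ge w$, so $\operatorname{Tr}H^4\ge w^4$. On the other hand, $\operatorname{Tr}H^4$ is at most $D^{-3}$ times the number of zero-sum quadruples in $A^4$. That number is therefore at least $w^4D^3=w\gamma^6|A|^3\ge\beta^6|A|^3$.

By the two theorems above, some coset of a subspace of size at most $|A|$ contains $\beta^{O(1)}|A|$ points of $A$. Let $U$ be the linear span of this coset. Since $wD\le|A|\le D/\gamma^2$,

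$$|U|\le2D/\gamma^2,\qquad|A\cap U|\ge\beta^{O(1)}D.$$

Let $J$ be a maximal isotropic subspace of $U$. After a Clifford change of basis, $U$ consists of all Pauli operators on $e$ qubits, times all $Z$-strings on $e'$ other qubits. Then $|J|=2^{e+e'}$. The sum $\sum_{a\in U}f(a)^2$ equals $2^{e+e'}$ times the purity of the reduced state on these qubits, after the $e'$ qubits are dephased. Hence

$$|J|\ge\sum_{a\in U}f(a)^2\ge\gamma^2|A\cap U|\ge\beta^{O(1)}D.$$

So $U$ is a union of $\beta^{-O(1)}$ cosets of $J$. Extend $J$ to a Lagrangian $L$. For a suitable absolute integer $C_0$, some coset $a_0+L$ then contains at least $\beta^{C_0}D$ points of $A$.

By (7), $f^2$ is a nonnegative combination of characters, and therefore so is $f^R$. Its average over a coset of $L$ is thus at most its average over $L$. This gives

$$\gamma^R(\gamma w/2)^{C_0}\le\mathbb E_{a\in a_0+L}f(a)^R\le\eta_R^R,$$

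which rearranges to the claim. ∎

**Proposition 13.** *Let $m\ge1$ be an integer, $R=4C_0m$, and $2^{-m}\le\eta\le1/4$. If $\eta_R(\psi)\le\eta$, then $F(\psi)\le\eta$ and*

$$M_\alpha(\psi)\ge\kappa_\alpha\log\frac1{4\eta}\qquad\text{for all }0\le\alpha\le2m.$$

*Proof.* The squared overlap with a stabilizer state is an average of $\pm f(a)$ over its Lagrangian. It is therefore at most $\eta_R$.

We next bound $Z_{4m}$. Values with $|f|<2\eta$ contribute at most $(2\eta)^{4m-2}$, since $Z_2=1$. For $\gamma=2^i\eta$ with $i\ge1$, Lemma 12 shows that values in $[\gamma,2\gamma)$ contribute at most

$$(2\gamma)^{4m}\cdot2\gamma^{-3}(\eta/\gamma)^{4m}=2(2\eta)^{4m}\gamma^{-3}.$$

Summing over $i$ and using $\eta\ge2^{-m}$,

$$Z_{4m}\le(2\eta)^{4m}\eta^{-3}\Big(\frac14+\frac27\Big)\le(4\eta)^{4m}.$$

Lemma 11 now gives $Z_3\le(4\eta)^2$.

For $u=3(1-\theta)+4m\theta$ with $0\le\theta\le1$, Hölder's inequality yields

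$$Z_u\le Z_3^{1-\theta}Z_{4m}^{\theta}\le(4\eta)^{u-(1-\theta)}\le(4\eta)^{u-1}.$$

This is the claim for $3/2\le\alpha\le2m$. For smaller $\alpha$, use $M_\alpha\ge M_{3/2}$. ∎

To detect large $\eta_R$, fix a Lagrangian $L$ and a basis of $L$. Measuring the corresponding Pauli operators gives an outcome in $\mathbb F_2^n$. The Fourier coefficients $\hat p(v)=\sum_xp(x)(-1)^{v\cdot x}$ of the outcome distribution $p$ are, up to sign, the values of $f$ on $L$. Large $\eta_R$ thus forces short linear relations among the outcomes.

**Lemma 14.** *Let $p$ be a distribution on $\mathbb F_2^n$, let $R$ be even, and put $\lambda=(\mathbb E_v\hat p(v)^R)^{1/R}$. Draw $R$ groups of $s$ independent samples, where $s\lambda\ge R$. With probability at least $1/e$, one can choose one sample from each group so that the chosen samples sum to zero.*

*Proof.* Let $X$ count such choices. A fixed choice sums to zero with probability $\lambda^R$, so $\mathbb EX=(s\lambda)^R$.

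For $0\le u\le R$, a sum of $u$ samples takes any given value with probability at most $\mathbb E_v|\hat p(v)|^u\le\lambda^u$. At most $\binom Ru s^{R+u}$ ordered pairs of choices differ in exactly $u$ groups. Both members of such a pair sum to zero with probability at most $\lambda^{R+u}$. Thus $\mathbb EX^2\le(s\lambda)^R(1+s\lambda)^R$, and

$$\Pr[X>0]\ge\frac{(\mathbb EX)^2}{\mathbb EX^2}\ge\Big(1+\frac1R\Big)^{-R}\ge\frac1e.\qquad∎$$

The observer does not know $L$. The next test finds the relations without that knowledge.

**Proposition 15.** *Let $t\ge4$, and put*

$$m=\lceil\log t\rceil,\qquad R=4C_0m,\qquad j=4Rm+5,\qquad s=\Big\lfloor\frac t{12jR}\Big\rfloor.$$

*Suppose $s\ge1$ and $n\ge j$. There is a measurement on $t$ copies that accepts the Haar ensemble with probability at most $t^{-2}$. It accepts every state with $\eta_R(\psi)\ge R/s$ with probability at least $1-t^{-2}$.*

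*Proof.* Let $S$ be a set of $R$ copies. Since $4$ divides $R$, the map $a\mapsto P_a^{\otimes S}$ is a representation of $\mathbb F_2^{2n}$. Its joint eigenspaces are labelled by $b\in\mathbb F_2^{2n}$, with eigenvalues $(-1)^{[a,b]}$. They all have the same dimension, because $P_a$ is traceless for $a\neq0$.

For a tuple $\mathbf S=(S_1,\dots,S_j)$ of disjoint sets of $R$ copies, let $\Pi_{\mathbf S}$ project onto the event that the labels satisfy $[b_i,b_{i'}]=0$ for all $i,i'$. Let $W=\sum_{\mathbf S}\Pi_{\mathbf S}$. The test measures $W$ and accepts if the outcome is at least $2^{-j/2}$.

*Haar states.* In the maximally mixed state the labels are independent and uniform. Suppose they are pairwise orthogonal, and choose $r$ of them that form a basis of their span, so $r\le n$.

A fixed set of $r$ labels is linearly independent and pairwise orthogonal with probability at most $2^{-r(r-1)/2}$. Each remaining label lies in their span with probability $2^{r-2n}\le2^{-j}$. The product of these bounds is at most $2^{-j(j-1)/2}$. Summing over the at most $2^j$ index sets, the labels are pairwise orthogonal with probability at most $2^{-j(j-3)/2}$.

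There are at most $t^{Rj}$ tuples $\mathbf S$. Applying (1) to the $Rj\le t$ copies involved in each,

$$\operatorname{Tr}(W\rho_t^H)\le t^{Rj}(Rj)!\,2^{-j(j-3)/2}\le2^{2Rjm-j(2Rm+1)}=2^{-j}.$$

By Markov's inequality, the Haar ensemble is accepted with probability at most $2^{-j/2}$.

*States with large $\eta_R$.* Choose $L$ attaining $\eta_R(\psi)$, and consider measuring every copy in its basis. Let $Q_{\mathbf S}$ project onto the event that the outcomes sum to zero on each $S_i$. Let $Q$ project onto the event that this happens for some $\mathbf S$.

If the outcomes on $S_i$ sum to zero, then $P_a^{\otimes S_i}=1$ for all $a\in L$. This means $b_i\in L^\perp=L$. Elements of $L$ are pairwise orthogonal, so $Q_{\mathbf S}\preceq\Pi_{\mathbf S}$. The $Q_{\mathbf S}$ commute, and hence

$$Q\preceq\sum_{\mathbf S}Q_{\mathbf S}\preceq W.$$

Among the $t$ copies, form $12j$ disjoint blocks of $Rs$ copies each. By Lemma 14, each block independently contains a zero-sum set of size $R$ with probability at least $1/e>1/3$. By the Chernoff bound, fewer than $j$ blocks succeed with probability at most $e^{-j}$. So $\|(I-Q)|\psi\rangle^{\otimes t}\|\le e^{-j/2}$.

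Let $\Pi_{\rm rej}$ be the rejecting projector. Then $\|\Pi_{\rm rej}Q\|^2\le\|\Pi_{\rm rej}W\Pi_{\rm rej}\|\le2^{-j/2}$. Therefore

$$\|\Pi_{\rm rej}|\psi\rangle^{\otimes t}\|^2\le\big(2^{-j/4}+e^{-j/2}\big)^2\le4\cdot2^{-j/2}.$$

Since $j\ge16m^2+5$, both error probabilities are at most $t^{-2}$. ∎

**Theorem 16.** *Let $t\ge4$ and $n\ge C_*\log^2t$. Draw $\psi$ from any $(t,\varepsilon)$-indistinguishable ensemble. With probability at least $1-\varepsilon-2t^{-2}$,*

$$\xi(\psi)\ge\frac1{F(\psi)}=\Omega\Big(\frac t{\log^4t}\Big)$$

*and, simultaneously for all $0\le\alpha\le2\log t$,*

$$M_\alpha(\psi)\ge\kappa_\alpha\log t-O(\log\log t).$$

*For $\varepsilon\le1/\log t$, the last bound also holds for $\mathbb E\,M_\alpha(\psi)$.*

*Proof.* Use the parameters of Proposition 15, and put $\zeta=96jR^2/t=\Theta(t^{-1}\log^4t)$. If $\zeta\ge1$, the claims follow from $F\le1$ and $M_\alpha\ge0$.

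Otherwise $s\ge t/(24jR)$, and $\eta=R/s$ satisfies $2^{-m}\le\eta\le\zeta/4$. The test of Proposition 15 accepts the ensemble with probability at most $\varepsilon+t^{-2}$. Hence $\Pr[\eta_R(\psi)\ge\eta]\le\varepsilon+2t^{-2}$.

For every other state, Proposition 13 gives $F(\psi)\le\zeta/4$ and $M_\alpha(\psi)\ge\kappa_\alpha\log(1/\zeta)$. The bound on the expectation follows because $M_\alpha\ge0$ and $\kappa_\alpha\le4$. ∎

For $\alpha\ge3/2$ and for the stabilizer extent, Theorems 7 and 16 match throughout the range $t^{-2}\le\varepsilon\le1/\log t$. For $\alpha<3/2$ they match up to a further $2\log(1/\varepsilon)$.

**Corollary 17.** *Consider distinguishing, with error at most $1/3$, a Haar-random state from an arbitrary state that satisfies a promise.*

1. *Fix $\alpha\ge0$, and let $\mu$ be large and $n\ge C_*\mu^2$. Under the promise $M_\alpha\le\mu$, the optimal number of copies lies between $\Omega(2^{\mu/\kappa_\alpha})$ and $O(\mu^4\,2^{\mu/\kappa_\alpha})$.*
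2. *Let $F_0$ be small and $n\ge C_*\log^2(1/F_0)$. Under the promise $F\ge F_0$, it lies between $\Omega(1/F_0)$ and $O(F_0^{-1}\log^4(1/F_0))$.*

*Proof.* The lower bounds are Theorem 7 with $\varepsilon=1/4$, together with $F\ge1/\xi$. For the upper bounds, take $t$ to be a large constant multiple of the stated quantity. Then $\kappa_\alpha\log(1/\zeta)>\mu$ in part 1, and $\zeta<F_0$ in part 2. By Proposition 13, every state satisfying the promise has $\eta_R>R/s$. Now apply Proposition 15. ∎

## IV. Discussion

We have determined how little coherence, entanglement and magic an ensemble can have while fooling $t$-copy observers. No trade-off among the three is needed, since one ensemble is optimal for all of them. The change at $\alpha=3/2$ has a simple reading in that ensemble. Below this order, the entropy bound comes from the roughly $t^4$ pairs of strings in the support. Above it, the bound comes from the roughly $t$ stabilizer groups of the summands.

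The construction is secure against all observers with $t$ copies, and hence against time-bounded ones. The lower bounds, however, count copies and not gates. We do not know how to run the test of Proposition 15 in time polynomial in $n$ and $t$. An ensemble designed only against gate-bounded observers might therefore get by with less magic.

Three further questions remain open. We have not determined the optimal magic for $\varepsilon\ll t^{-2}$, or its exact dependence on $\varepsilon$ when $\alpha<3/2$. Our lower bound of nearly $t$ applies to the stabilizer extent, and we have not proved one for the exact stabilizer rank. Finally, Theorem 10 concerns a random cut, and it does not settle the cost for a prescribed family of cuts.
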